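\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\GL{{\rm GL}}
\def\Sp{{\rm Sp}}
\def\SO{{\rm SO}}
\def\Fl{{\rm Fl}}
\def\SFl{{\rm SpFl}}
\def\op{{\rm op}}
\def\md{\operatorname{mod}}
\def\tr{\operatorname{tr}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\bc{{\mathbf c}}
\def\bd{{\mathbf d}}
\def\be{{\mathbf e}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}

\begin{document}

\title{The modality of symplectic multiple flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14M15, 14L30, 16G20}
\maketitle

Magyar, Weyman and Zelevinsky \cite{mwz1,mwz2} determined the products of flag varieties on which $\GL_N$ or $\Sp_{2n}$ has finitely many orbits. Finiteness is the vanishing of the \emph{modality}, the number of parameters in the largest family of orbits. So their question has a quantitative form:
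\\[.5em]
{\bf Problem:} For a reductive group $G$ and parabolic subgroups $P_1,\ldots,P_k$, compute the modality of the diagonal action of $G$ on $G/P_1\times\cdots\times G/P_k$.
\\[.5em]
We answer it for $\Sp_{2n}$ by a closed formula, valid for all tuples of parabolic subgroups and in every characteristic. The classification of \cite{mwz2} is the case in which the formula gives zero. We then list the varieties of modality one and, in characteristic not $2$, those of tame type. We also obtain closed formulas for the other classical groups. For the exceptional groups we have no closed formula, but we show for every $G$ that the modality is independent of the characteristic and equals the dimension of the image of a Hitchin map.

The upper bound comes from viewing a conormal vector to an orbit as a Higgs field on the projective line. We use the isotropy of the global nilpotent cone \cite{laumon,ginzburg,bkv}, in the way Beilinson and Drinfeld \cite{bd} use it to bound dimensions, and the pole orders of the parabolic Hitchin map \cite{bk}. Proofs of both are included in the form needed. The lower bound refines the method of summands of \cite{mwz2}. Lusztig's strata \cite{strata} carry the results to positive characteristic.

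Finite types were classified by Matsuki \cite{mat1,mat2} for orthogonal groups, and in \cite{bdek} for $F_4$. When $k=3$ and $P_3$ is a Borel subgroup, the modality is the complexity of $G/P_1\times G/P_2$; the cases of complexity at most one were found by Ponomareva \cite{pon}, after Littelmann, Panyushev and Stembridge. For $\GL_N$, Kac's theorem expresses the modality as a maximum over decompositions of the dimension vector; compare \cite{kac,cb}. The tame problem of three isotropic subspaces is studied in \cite{hlw}. Numerical conditions on the Hitchin base, related to our Lemma~\ref{lem:signs}, occur in work on the Deligne--Simpson problem \cite{wen,ll}.
\\[1em]
{\small \textsc{contents}
{\bf 1.} Main results \quad
{\bf 1.1.} The modality formula \quad
{\bf 1.2.} One-parameter and tame types \quad
{\bf 1.3.} Other classical groups \quad
{\bf 1.4.} Arbitrary groups \qquad
{\bf 2.} Proofs}

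\section{Main results}

\subsection{The modality formula}\label{sec:formula}

The ground field $K$ is algebraically closed, of any characteristic unless we say otherwise. If a group $H$ acts on a variety or constructible set $Y$, let $Y_{(m)}$ be the union of the orbits of dimension $m$, and put
$$\md(H,Y)=\max_m\,(\dim Y_{(m)}-m).$$

Our notation follows \cite{mwz2}. A composition $\ba=(a_1,\ldots,a_p)$ of $N$ may have zero parts. It is \emph{trivial} if only one part is non-zero, and \emph{symmetric} if it equals its reverse $\ba^\op$. We write $\Fl_\ba$ for the variety of flags in $K^N$ with successive quotients of dimensions $a_i$. For $\ba$ symmetric and $N=2n$, the flags equal to their own symplectic orthogonal form the flag variety $\SFl_\ba$ of $\Sp_{2n}$. For a tuple $\bd=(\ba_1,\ldots,\ba_k)$ of compositions of $N=|\bd|$, the corresponding products are $\Fl_\bd$ and $\SFl_\bd$. A tuple $\be$ is a \emph{summand} of $\bd$ if $\bd-\be$ has non-negative entries.

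Given $\ba$, sort the $N$ numbers
$$1,2,\ldots,a_1,\quad 1,2,\ldots,a_2,\quad\ldots,\quad 1,2,\ldots,a_p$$
into the \emph{list} $f_\ba(1)\le\cdots\le f_\ba(N)$. For instance, the list of $(2,4,2)$ is $1,1,1,2,2,2,3,4$. Set
$$\chi_\bd(s)=(k-2)s+1-\sum_{j=1}^k f_{\ba_j}(s)\qquad(1\le s\le N).$$
Deleting zero parts or trivial compositions does not change $\chi_\bd$. We write $x^+=\max(x,0)$.

\begin{theorem}\label{th:sp}
For every tuple $\bd$ of symmetric compositions of $2n$,
$$\md(\Sp_{2n},\SFl_\bd)=\sum_{i=1}^n\chi_\bd(2i)^+ .$$
In particular, there are finitely many orbits if and only if $\chi_\bd(s)\le0$ for all even $s$.
\end{theorem}

The finite types of \cite[Theorem 1.2]{mwz2} are easily recognized. Let $k=3$, and let the compositions have $p,q,r$ non-zero parts. Then $\chi_\bd(s)\le 1-s(\frac1p+\frac1q+\frac1r-1)$, which is less than $1$ in the Dynkin cases. If one composition is $(1,2n-2,1)$ and another has at most three parts, then $\chi_\bd(2)\le0$, and $\chi_\bd(s)\le s+1-(s-2)-2-1=0$ for $s\ge4$. We shall see in \S\ref{sec:cases} that all other tuples with $k\ge3$ non-trivial members have a positive term.
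\\[.5em]
{\bf Example.} For $\bd=((2,2,2),(2,2,2),(2,2,2))$ the values $\chi_\bd(2i)$ are $0,-1,1$. The modality is $1$, although $\dim\SFl_\bd=\dim\Sp_6$. For $k$ lines in $K^{2n}$ the modality is $(k-3)^++\sum_{i=2}^n(2k-4i+1)^+$.
\\[.5em]
{\bf Example.} In characteristic zero, the complexity of a $G$-variety equals its modality under a Borel subgroup \cite{vinberg}. Hence $\SFl_\ba\times\SFl_\bb$ has complexity $\sum_{i=1}^n(2i-f_\ba(2i)-f_\bb(2i))^+$.

\subsection{One-parameter and tame types}

Here the compositions are symmetric and non-trivial, and have no zero parts. When $k=3$ we write $\bd=(\ba,\bb,\bc)$, with numbers of parts $p\le q\le r$. Call a composition \emph{thin} if it has four parts, one of which is $1$, or if it is $(1,1,2n-4,1,1)$ with $n\geq3$.

\begin{theorem}\label{th:one}
The variety $\SFl_\bd$ has modality one if and only if either $k=4$ and $n=1$, or $k=3$ and $\bd$ appears in the following table.
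$$
\begin{array}{ll}
(p,q,r)&\mbox{\rm conditions}\\[.3em]
(2,3,r),\ r\ge6 & b_1=2\\[.2em]
(2,3,r),\ r=6,7 & b_1\ge3;\ \mbox{\rm and $b_1=3$, or $b_2=2$, or at least}\\
&\mbox{\rm $r-5$ of the parts $c_1,c_2,c_3$ equal $1$}\\[.2em]
(2,q,r),\ 4\le q\le r\le5 & \mbox{\rm $\bb$ or $\bc$ is thin}\\[.2em]
(3,3,3)&\mbox{\rm the smallest of the nine parts is $2$ or $3$}\\[.2em]
(3,3,r),\ r=4,5 & a_1,b_1\ge2;\ \mbox{\rm and $a_1=2$, or $b_1=2$, or $\bc$ is thin}\\[.2em]
(3,q,r),\ q=4,5 & a_1=1
\end{array}
$$
\end{theorem}

A symplectic multiple flag is \emph{decomposable} if all its members split along some decomposition of the space into two non-zero orthogonal summands. We call $\bd$ \emph{tame} if, for every symmetric summand $\be$ with $|\be|$ even, the indecomposable points of $\SFl_\be$ form a set of modality at most one. Otherwise $\bd$ is \emph{wild}. Any tuple of compositions is called \emph{Euclidean} if the numbers of non-zero parts of its non-trivial members are, up to order,
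$$(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\mbox{or}\quad(2,3,6).$$

\begin{theorem}\label{th:tame}
Suppose that $\operatorname{char}K\ne2$. Then $\bd$ is tame if and only if it is of finite type, or is listed in Theorem~\ref{th:one}, or is Euclidean.
\end{theorem}

The hypothesis on $K$ is necessary, because pairs of symmetric forms have extra invariants in characteristic $2$ (cf.~\cite{waterhouse}). Let $U=K[z]/(z^2)$, and let $\tau$ be the coefficient of $z$. In $U\oplus U^*$ take the Lagrangians $U$, $U^*$ and the graphs of the forms $\tau((1+\mu z)xy)$ and $\tau((1+\mu z)(\lambda+z)xy)$. These quadruples are indecomposable, and they determine $\lambda$. An isomorphism between two of them multiplies $1+\mu z$ by the square of a unit, which in characteristic $2$ is a scalar. So $\mu$ is a second invariant.

\subsection{Other classical groups}

A symmetric composition $\ba$ of $N$ also defines a variety of self-orthogonal flags for $\SO_N$, with totally singular lower half. We give $\ba$ a middle part, inserting a zero if necessary. If this part is zero, the flags contain a maximal isotropic subspace, which lies in one of two families. In that case we fix one family, so that the variety is $\SO_N/P$. Let $X$ be a product of $k$ such varieties, of type $\bd$.

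\begin{theorem}\label{th:AB}
For any tuple $\bd$ of compositions of $N$,
$$\md(\GL_N,\Fl_\bd)=\sum_{s=2}^N\chi_\bd(s)^+ .$$
If $\bd$ is symmetric and $N=2n+1$, then $\md(\SO_{2n+1},X)=\sum_{i=1}^n\chi_\bd(2i)^+$.
\end{theorem}

Now let $N=2n\ge4$. Halve every part of $\bd$, rounding up before the middle and down after it. This gives a tuple $\bd^\flat$ of compositions of $n$. A factor of $X$ is \emph{very even} if all its parts are even and its middle part is zero. Let $k_+$ and $k_-$ count the very even factors in the two families, and put $\epsilon=\min(k_+,k_-)$.

\begin{theorem}\label{th:D}
We have $\md(\SO_{2n},X)=\max(m_1,m_2)$, where
$$m_1=\sum_{i=1}^n\chi_\bd(2i-1)^+-1,\qquad
m_2=\sum_{s<n}\chi_{\bd^\flat}(s)^++(\chi_{\bd^\flat}(n)-\epsilon)^+ .$$
\end{theorem}

\subsection{Arbitrary groups}\label{sec:arbitrary}

Let $G$ be connected reductive, and $X=G/P_1\times\cdots\times G/P_k$.

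\begin{theorem}\label{th:char}
The number $\md(G,X)$ depends only on the root datum of $G$ and the types of the $P_j$, and not on $K$.
\end{theorem}

For example, the list of finite types for $F_4$, found in \cite{bdek} over the complex numbers, is valid in every characteristic.

Suppose now that $\operatorname{char}K=0$, and that $G\subset\GL_N$ is semisimple or equal to $\GL_N$. The trace form identifies $T^*X$ with the set of pairs $(x,\xi)$, where $\xi_j$ lies in the nilradical $\mathfrak n(x_j)$ of the parabolic subalgebra at $x_j$. Let $\cH\subset T^*X$ be given by $\xi_1+\cdots+\xi_k=0$. Fix distinct $t_1,\ldots,t_k\in K$, and put
$$\varphi(t)=\sum_j\frac{\xi_j}{t-t_j}.$$
The \emph{Hitchin map} $h$ sends $(x,\xi)$ to the coefficients $c_1(t),\ldots,c_N(t)$ of the characteristic polynomial of $\varphi(t)$. Its values lie in a finite-dimensional vector space.

\begin{theorem}\label{th:hitchin}
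For $G$ semisimple in characteristic zero, $\md(G,X)=\dim h(\cH)$. Thus $X$ is of finite type if and only if $\varphi(t)$ is nilpotent at every point of $\cH$.
\end{theorem}

\section{Proofs of Theorems \ref{th:sp} -- \ref{th:hitchin}}

\subsection{Proof of Theorem \ref{th:char}}

We start with a standard observation. Superscripts denote fixed points.

\begin{lemma}\label{lem:torus}
Let $S\subset G$ be a torus, $M=Z_G(S)$, and $Y\subset X^S$ a closed $M$-stable subvariety. Then $\md(G,X)\ge\md(M,Y)$.
\end{lemma}

\begin{proof}
Each orbit $Gx$ meets $X^S$ in finitely many $M$-orbits. Indeed, a point of $(Gx)^S$ can be written $gx$ with $g^{-1}Sg$ inside a fixed maximal torus $T$ of $G_x$. The homomorphism $s\mapsto g^{-1}sg$ from $S$ to $T$ has prescribed weights in a faithful representation, so there are finitely many possibilities for it. It determines the coset $Mg$.

Choose an irreducible locally closed $Y'\subset Y_{(m)}$ with $\dim Y'-m=\md(M,Y)$. After shrinking it, we have $Y'\subset X_{(l)}$ for some $l$. Each $G$-orbit meets $Y'$ in dimension at most $m$. So the fibres of $G\times Y'\to X_{(l)}$ have dimension at most $m+\dim G-l$, and $\dim X_{(l)}-l\ge\dim Y'-m$.
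\end{proof}

\begin{lemma}\label{lem:inertia}
We have
$$\md(G,X)=\max\,\bigl(\dim Y^g-\dim Z_M(g)+\dim Z(M)\bigr),$$
where $M$ runs over the Levi subgroups of $G$ (including $G$), $Y$ over the components of $X^{Z(M)^\circ}$, and $g$ over $M$.
\end{lemma}

\begin{proof}
The variety $I(G,X)=\{(g,x):gx=x\}$ has dimension $\dim G+\md(G,X)$, as one sees by projecting to $X$. Put $S=Z(M)^\circ$. The products of elements of $S$ with $M$-conjugates of $g$ form a set of dimension $\dim S+\dim M-\dim Z_M(g)$. Each of them has a fixed locus in $Y$ of dimension $\dim Y^g$. Counting dimensions in $I(M,Y)$ and applying Lemma~\ref{lem:torus} gives the inequality $\ge$.

Conversely, let $g\in G$ have semisimple part $g_s$. Put $S=Z(Z_G(g_s)^\circ)^\circ$ and $M=Z_G(S)$. Then $g\in M$ and $S=Z(M)^\circ$. Up to conjugation and multiplication of $g$ by $S$, finitely many pairs $(M,g)$ arise in this way \cite[3.1]{icc}. A parabolic subgroup containing $g$ contains a maximal torus through $g_s$, and therefore contains $S$. So $X^g\subset X^S$, and $I(G,X)$ is a finite union of sets $G\cdot(Sg\times Y^g)$. As $Z_M(g)$ preserves $Sg\times Y^g$, such a set has dimension at most $\dim G-\dim Z_M(g)+\dim S+\dim Y^g$.
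\end{proof}

Let $\cB$ be the variety of Borel subgroups of a connected reductive group $M$ with Weyl group $W$. Its $\ell$-adic cohomology is the coinvariant algebra of $W$, generated by the Chern classes of characters, and so depends only on the root datum. For $g\in M$ let $\beta=\dim\cB^g$, and let $[g]$ be the image of $H_{2\beta}(\cB^g)$ in $H_{2\beta}(\cB)$. We use the following facts from \cite[\S\S2.1--2.4]{strata}.

(a) The variety $\cB^g$ has pure dimension $\beta$, and $\dim Z_M(g)=2\beta+\operatorname{rank}M$.

(b) The space $[g]$ is an irreducible $W$-module. The least degree in which this module occurs in the symmetric algebra of the reflection representation is $\beta$, and it occurs there once.

(c) The modules so obtained are exactly the $2$-special representations of $W$. This set does not depend on $K$.

By (b) and (c), the set of subspaces $[g]\subset H_*(\cB)$ does not depend on $K$.

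Let $Q\subset M$ be parabolic, and let $\omega\in H^2(\cB)$ be the pullback of an ample class under $\pi:\cB\to M/Q$. For an irreducible closed $C\subset\cB$, we have $\omega^i\cap[C]\ne0$ exactly when $i\le\dim\pi(C)$. Now $\pi(\cB^g)=(M/Q)^g$, and by (a) the classes of all the components of $\cB^g$ span $[g]$. Therefore
$$\dim(M/Q)^g=\max\{i:\omega^i\cap[g]\ne0\}.$$
In Lemma~\ref{lem:inertia} we may take $M$ standard. Each $Y$ is then a product of flag varieties of $M$, whose types are determined by the root data. We have just seen that $\dim Y^g$ and $\dim Z_M(g)$ depend only on $[g]$. So the maximum does not depend on $K$. \qed

\medskip
From now on we assume that $\operatorname{char}K=0$, except in the proof of Theorem~\ref{th:tame}.

\subsection{Proof of Theorems \ref{th:sp} and \ref{th:AB}}

We first prove the upper bounds. The next two statements hold for any $G\subset\GL_N$ as in \S\ref{sec:arbitrary}.

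\begin{lemma}\label{lem:nilp}
The fibre $h^{-1}(0)\subset\cH$ has dimension at most $\dim X$.
\end{lemma}

\begin{proof}
Let $L$ be a field with a derivation $\partial$. For a nilpotent matrix $\xi$ over $L$, choose $g\in\GL_N(L)$ with $g^{-1}\xi g$ strictly upper triangular, and put
$$\theta(\xi)=\tr(\xi\,\partial g\,g^{-1}).$$
This is unchanged if $g$ is multiplied on the right by a constant matrix, or by an upper triangular matrix. By the Bruhat decomposition, two choices of $g$ can be made to differ by a permutation matrix after such triangular changes. So $\theta(\xi)$ is well defined.

Now let $L$ be the function field of a component of $h^{-1}(0)$, let $(x,\xi)$ be its generic point, and let $\partial$ be a $K$-derivation. Write $x_j=g_jP_j$ with $g_j\in G(L)$. The Liouville form of $T^*X$ takes on $\partial$ the value $\sum_j\tr(\xi_j\,\partial g_j\,g_j^{-1})=\sum_j\theta(\xi_j)$.

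Extend $\partial$ to $L(t)$ by $\partial t=0$. The matrix $\varphi$ is nilpotent, so $\theta(\varphi)\in L(t)$ is defined. The local ring $O$ of a closed point of $\mathbf P^1_L$ is a $\partial$-stable discrete valuation ring. Every complete flag in $L(t)^N$ has an adapted basis which is a basis of $O^N$, so we can compute $\theta(\varphi)$ with $g\in\GL_N(O)$. It follows that $\theta(\varphi)$ has at most simple poles, only at the $t_j$, with residues $\theta(\xi_j)$. Like $\varphi$, it vanishes to order two at infinity. Hence $\sum_j\theta(\xi_j)=0$.

Thus the Liouville form and its differential vanish on a dense open subset of the component. This subset is isotropic, so its dimension is at most $\dim X$.
\end{proof}

\begin{proposition}\label{pr:upper}
We have $\md(G,X)\le\dim h(\cH)$.
\end{proposition}

\begin{proof}
The fibre of $\cH$ over $x$ is the conormal space of $Gx$. Hence $\dim\cH=\dim X+\md(G,X)$. Each component of $\cH$ is closed and stable under scaling of $\xi$, so it meets $h^{-1}(0)$. By Lemma~\ref{lem:nilp} and the theorem on dimensions of fibres, $\dim\cH\le\dim X+\dim h(\cH)$.
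\end{proof}

Let $G$ be classical in its natural representation, and use a basis adapted to the flag $x_j$. Consider a principal $s\times s$ submatrix which takes $b_i$ basis vectors from the $i$th block. The corresponding submatrix of $\xi_j$ is strictly block triangular, so its corank is at least $\max_ib_i\ge f_{\ba_j}(s)$. The corresponding minor of $(t-t_j)\varphi$ therefore vanishes at $t_j$ to at least this order.

So $c_s$ has a pole of order at most $s-f_{\ba_j}(s)$ at $t_j$. It has no other poles, and it vanishes to order $2s$ at infinity. The rational functions with these properties form a space of dimension $\chi_\bd(s)^+$. Finally, $\chi_\bd(1)=-1$, and for symplectic and orthogonal groups $c_s=0$ when $s$ is odd. Proposition~\ref{pr:upper} now gives the upper bounds in both theorems.

\medskip
We turn to the lower bounds, and include $\SO_{2n}$ for later use. Call $s\le N$ \emph{admissible} if $s\ge2$ in the case of $\GL_N$, if $s$ is even in the cases of $\Sp_{2n}$ and $\SO_{2n+1}$, and if $s$ is odd in the case of $\SO_{2n}$. For symplectic and orthogonal groups put $\delta(\bd)=\dim X-\dim G$. For general linear groups use $\rho(\bd)=\dim\Fl_\bd-(N^2-1)$ instead. These numbers are lower bounds for the modality. Summands in the next lemma are required to be symmetric with $|\be|\equiv N\pmod 2$, unless $G=\GL_N$.

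\begin{lemma}\label{lem:greedy}
The number $\delta(\bd)$, respectively $\rho(\bd)$, is the sum of $\chi_\bd(s)$ over the admissible $s$. Every summand $\be$ satisfies $\chi_\be(s)\le\chi_\bd(s)$ for $s\le|\be|$. For each possible value of $|\be|$ there is a summand with equality at all admissible $s\le|\be|$.
\end{lemma}

We call such a summand \emph{greedy}.

\begin{proof}
The sum of $2s-1$ over the admissible $s$ is $\dim G$, or $N^2-1$ for $\GL_N$. So for the first claim we must show that the sum of $s-f_\ba(s)$ is the dimension of the flag variety of type $\ba$. For $\GL_N$ both equal $(N^2-\sum a_i^2)/2$.

Otherwise write $\ba=(a_1,\ldots,a_l,a_0,a_l,\ldots,a_1)$ and $c=\lfloor a_0/2\rfloor$. By counting the entries not exceeding a given number, we see that the even positions of the list contain the sequences $1,\ldots,a_i$ for $1\le i\le l$, and the even numbers up to $a_0$. The odd positions contain the same sequences and the odd numbers up to $a_0$. So the sum is
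$$n^2-\sum_{i\ge1}\tbinom{a_i}2-c^2\qquad\mbox{or, for $\SO_{2n}$,}\qquad n(n-1)-\sum_{i\ge1}\tbinom{a_i}2-c(c-1).$$
This is the number of positive roots outside the Levi subgroup, as required.

The list of a summand is a sublist, which gives the inequality. An initial segment of the entries in admissible positions consists of initial segments of the sequences just described. Their lengths define a greedy summand. For $\GL_N$, use an initial segment of the whole list.
\end{proof}

If $\ba_j$ has $u_j$ non-zero parts, then $f_{\ba_j}(s)\ge s/u_j$. The tuple $\bd$ is Euclidean exactly when $\sum_j(1-1/u_j)=2$. In that case $\chi_\bd(s)\le1$, and
\begin{equation}\label{eq:euclid}
\chi_\bd(s)=1\iff\mbox{for all $j$, $u_j\mid s$ and all non-zero parts of $\ba_j$ are $\ge s/u_j$.}
\end{equation}

\begin{lemma}\label{lem:signs}
Let $\bd$ be any tuple of compositions. If $2\le s<s'$ and $\chi_\bd(s)<0<\chi_\bd(s')$, then $\bd$ is Euclidean, and every $u_j$ divides $s-1$.
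\end{lemma}

\begin{proof}
Write $f_j=f_{\ba_j}$. Let $v_j$ be the multiplicity of the value $f_j(s)$ in the list of $\ba_j$. Smaller values occur at least $v_j$ times, and larger values at most $v_j$ times. Hence
$$f_j(s)-1\le\frac{s-1}{v_j},\qquad f_j(s')-f_j(s)+1\ge\frac{s'-s+1}{v_j}.$$
Put $\kappa=k-2-\sum_j1/v_j$ and sum over $j$. We obtain
$$-1\ge\chi_\bd(s)\ge\kappa(s-1)-1,\qquad
2\le\chi_\bd(s')-\chi_\bd(s)\le\kappa(s'-s+1)+2 .$$
So $\kappa=0$ and all the inequalities are equalities. The equality $s-1=v_j(f_j(s)-1)$ shows that each value below $f_j(s)$ occurs exactly $v_j$ times. In particular this holds for the value $1$, so $v_j=u_j$.
\end{proof}

For $G$ symplectic or orthogonal, consider a decomposition
\begin{equation}\label{eq:dec}
\bd=\bd'+\sum_i(\be_i+\be_i^\op).
\end{equation}
Write $K^N$ as an orthogonal sum $V'\oplus\bigoplus_i(U_i\oplus U_i^*)$, with $U_i$ and $U_i^*$ isotropic of dimension $|\be_i|$. Let $S$ act by independent scalars on the $U_i$, by their inverses on the $U_i^*$, and trivially on $V'$. Then $M=G'\times\prod\GL(U_i)$, where $G'=\Sp(V')$ or $\SO(V')$. The $S$-fixed flags are those that split along the decomposition. Those of type \eqref{eq:dec} give a variety $X'\times\prod\Fl_{\be_i}$, where $X'$ has type $\bd'$. By Lemma~\ref{lem:torus},
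\begin{equation}\label{eq:sum}
\md(G,X)\ge\md(G',X')+\sum_i\md(\GL(U_i),\Fl_{\be_i}).
\end{equation}
For $\SO_{2n}$ one must check that these flags lie in the chosen families. For $\GL_N$ the analogous inequality holds whenever $\bd=\sum\be_i$. Since a symmetric tuple of even total has the form $\be+\be^\op$, every summand as in Lemma~\ref{lem:greedy} can serve as $\bd'$.

Now let $G$ be $\GL_N$, $\Sp_{2n}$ or $\SO_{2n+1}$. Let $s'$ be the largest admissible number with $\chi_\bd(s')>0$; if there is none, we are done. Suppose that $\chi_\bd(s)\ge0$ for all admissible $s<s'$. Then the greedy summand of total $s'$ (or $s'+1$ for $\SO_{2n+1}$) gives the required lower bound.

Otherwise $\bd$ is Euclidean by Lemma~\ref{lem:signs}. Let $u$ be the least common multiple of the $u_j$, and form $\be$ by replacing each non-zero part of $\ba_j$ by $u/u_j$. Then $\rho(\be)=\frac12u^2\sum(1-1/u_j)-u^2+1=1$. For $\GL_N$, \eqref{eq:euclid} shows that the formula gives $m=s'/u$ and that $m\be$ is a summand. So the modality is at least $m$. For the other two groups, all $u_j$ divide an odd number, so $u=3$. The formula then gives $m=s'/6$, and $m(\be+\be^\op)$ is a summand. We conclude by \eqref{eq:sum}. \qed

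\subsection{Proof of Theorems \ref{th:one} and \ref{th:tame}}\label{sec:cases}

Write $\chi=\chi_\bd$; throughout, $s$ is even. Let $s_1$ and $s_2$ be the least values of $s$, if any, at which the partial sums in Theorem~\ref{th:sp} reach $1$ and $2$. The following facts are read off from the lists.

With two parts, $f(s)=s/2$. For $(b_1,b_2,b_1)$,
$$f(s)=\max\bigl(\lceil s/3\rceil,\ (s-b_2)/2,\ s-2b_1\bigr).$$
With four or five parts, $f(4)=1$, and $f(6)=2$ if $n\ge3$. If such a composition is thin, then $f(s)\ge s/2-1$. If it is not, then $n\ge4$ and $f(8)=2$. With six or more parts, $f(6)=1$.
\\[.5em]
{\bf Proof of Theorem~\ref{th:one}.}
We have $\chi(2)=k-3$. So $s_1=s_2=2$ if $k\ge5$. If $k=4$, the modality is $1$ for $n=1$. For $n\ge2$ we have $\chi(4)\ge9-8=1$, so $(s_1,s_2)=(2,4)$. Now let $k=3$. Apart from the finite types of \S\ref{sec:formula}, there are five cases.
\\[.3em]
{\bf Case 1.} $p\ge4$. Here $\chi(4)=2$, so $s_1=s_2=4$.
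\\[.3em]
{\bf Case 2.} $p=3$, $q\ge4$. Here $\chi(4)=1$. If $a_1\ge2$ or $q\ge6$, then $\chi(6)\ge1$, so $s_2=6$. Otherwise $\chi(s)\le s+1-(s-2)-2-1=0$ for $s\ge6$.
\\[.3em]
{\bf Case 3.} $p=2$, $q\ge4$. Here $\chi(4)=1$. If $r\ge6$, then $\chi(6)\ge1$, so $s_2=6$. Let $r\le5$. If $\bb$ or $\bc$ is thin, then $\chi(s)\le s+1-s/2-(s/2-1)-2=0$ for $s\ge6$. Otherwise $\chi(6)=0$ and $\chi(8)=1$, so $s_2=8$.
\\[.3em]
{\bf Case 4.} $p=q=3$ and $a_1,b_1\ge2$. If $r=3$, then by \eqref{eq:euclid} the modality is half the smallest part, rounded down. Let $r\ge4$, so that $\chi(4)=0$. If $r\ge6$, then $\chi(6)=2$ and $s_1=s_2=6$.

For $r=4,5$ we have $\chi(6)=1$. If $a_1$ or $b_1$ is $2$, then $\chi(s)\le s+1-(s-4)-3-2=0$ for $s\ge8$. If $\bc$ is thin, then $\chi(s)\le2-s/6<1$ for $s\ge8$. Otherwise $\chi(8)=1$, so $s_2=8$.
\\[.3em]
{\bf Case 5.} $p=2$, $q=3$, $r\ge6$ and $b_1\ge2$. Here $\chi(4)=0$ and $\chi(6)=1$. If $b_1=2$, then $\chi(s)\le4-s/2\le0$ for $s\ge8$. Let $b_1\ge3$. If $r\ge8$, then $\chi(8)=1$, so $s_2=8$. If $r=6$, then by \eqref{eq:euclid} the modality is $\min(\lfloor b_1/2\rfloor,b_2/2,c_1,c_2,c_3)$.

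Let $r=7$. Then $\chi(s)\le0$ for $s=8,10$. For $s\ge12$ we have $\chi(s)\le5-s/2$ if $b_1=3$, and $\chi(s)\le0$ if $b_2=2$. If two of $c_1,c_2,c_3$ equal $1$, then $f_\bc(s)\ge(s-4)/3$, so $\chi(s)\le7/3-s/6<1$. If none of these conditions holds, then $\chi(12)=13-6-4-2=1$, so $s_2=12$.
\\[.3em]
The cases of modality one are exactly those in the table. \qed
\\[.5em]
{\bf Proof of Theorem~\ref{th:tame}.}
Here $\operatorname{char}K\ne2$. The inequality \eqref{eq:sum} holds in any characteristic, and shows that tuples of modality at most one are tame.

Let $\bd$ be Euclidean. By \cite[Theorem 1.3]{mwz2}, each $\GL$-orbit of multiple flags contains at most one $\Sp$-orbit of symplectic ones. By the same theorem, a symplectic indecomposable has the form $I$ or $I\oplus I^*$, where $I$ is indecomposable as an ordinary multiple flag. Such an $I$ is an indecomposable representation of a Euclidean quiver. In each dimension these lie, up to isomorphism, in finitely many algebraic families with at most one parameter \cite{dr}. So the indecomposable orbits in each $\SFl_\be$ are parametrized by finitely many curves and points, and $\bd$ is tame.

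Now suppose that $\bd$ is not Euclidean and has modality at least two. By Lemmas~\ref{lem:greedy} and~\ref{lem:signs}, a greedy summand $\be$ of total $s_2$ has $\delta(\be)\ge2$. It suffices to choose $\be$ so that a general point of $\SFl_\be$ is indecomposable.

If this fails for $\be$, then for some proper decomposition $\be=\be'+\be''$ the translates of $\SFl_{\be'}\times\SFl_{\be''}$ are dense in $\SFl_\be$. Counting dimensions gives $\delta(\be)\le\delta(\be')+\delta(\be'')$. By Lemma~\ref{lem:greedy} and the definition of $s_2$, both terms on the right are at most $1$. Hence
$$\delta(\be)=2,\qquad\delta(\be')=\delta(\be'')=1,\qquad|\be'|,|\be''|\ge s_1 .$$
In particular $s_2\ge2s_1$. The preceding proof leaves three possibilities: $k=4$; Case 3 with $r=5$ and neither $\bb$ nor $\bc$ thin; and the last alternative of Case 5, with $r=7$. If $k=4$ and some composition has at least four parts, then $\chi(4)\ge2$ and $\delta(\be)\ge3$, a contradiction.

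So in each case $s_2=2s_1$, and one composition $\bc$ of $\bd$ has exactly $s_1+1$ parts. The summands $\be'$ and $\be''$ have total $s_1$ and $\delta=1$, so they are greedy. Their components in $\bc$ therefore have all parts at most $1$. Their middle parts are even, and hence zero. Thus the component of $\be$ in $\bc$ has middle part zero.

But in all three cases $\bc$ has a symmetric summand with middle part $2$, two parts equal to $1$, and all other parts equal to $2$. This summand has total $s_2$, and its list is an initial segment of the list of $\bc$. We may use it as the component of $\be$, and for this choice a general point is indecomposable. \qed

\subsection{Proof of Theorem \ref{th:hitchin}}

We show that
\begin{equation}\label{eq:chain}
\md(G,X)\le\dim h(\cH)\le\max_{M,Y}\,\bigl(\dim Y-\dim M/Z(M)\bigr)\le\md(G,X),
\end{equation}
with $M$ and $Y$ as in Lemma~\ref{lem:inertia}. The outer inequalities are Proposition~\ref{pr:upper} and Lemma~\ref{lem:torus}.

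Take $(x,\xi)\in\cH$, and let $\xi'$ lie in the closed orbit in the closure of $G\xi\subset\mathfrak g^k$. Then $\sum\xi'_j=0$ and $h(\xi')=h(\xi)$. Since $G/P_j$ is projective, the closed set $\{y\in G/P_j:\xi'_j\in\mathfrak n(y)\}$ is non-empty. By Matsushima's theorem, the stabilizer of $\xi'$ is reductive. Let $S$ be a maximal torus of it, $M=Z_G(S)$ and $M'=[M,M]$. Then $S=Z(M)^\circ$, the $\xi'_j$ lie in $\operatorname{Lie}M'$, and $\xi'$ has finite stabilizer in $M'$.

By Borel's fixed point theorem, $\xi'_j\in\mathfrak n(y_j)$ for some $S$-fixed $y_j$. So $\xi'_j$ lies in the nilradical of the stabilizer of $y_j$ in $M$, and its $M'$-orbit $O_j$ has dimension at most $2\dim My_j$. Put $O=\prod O_j$ and $Y=\prod My_j$. Let $R\subset O$ consist of the tuples with sum zero and finite stabilizer in $M'$. Up to conjugacy there are finitely many pairs $(M,O)$. So it is enough to prove
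\begin{equation}\label{eq:half}
\dim h(R)\le\tfrac12\dim O-\dim M' .
\end{equation}

The variety $O$ is symplectic, with moment map $\mu=\sum\xi_j$, which is a submersion along $R$. The components of $h$ are invariant, and they Poisson commute by the usual computation for the Gaudin system. Namely, let $A$ and $B$ be the gradients of two invariant polynomials at $\varphi(t)$ and $\varphi(t')$. They commute with $\varphi(t)$ and $\varphi(t')$ respectively, and the bracket is
$$\sum_j\frac{\tr(\xi_j[A,B])}{(t-t_j)(t'-t_j)}=\frac{\tr\bigl((\varphi(t)-\varphi(t'))[A,B]\bigr)}{t'-t}=0 .$$
So at a point of $R$ the Hamiltonian vectors of the components of $\mu$ and $h$ span an isotropic subspace. Its dimension is $\dim M'$ plus the rank of the differential of $h|_R$. This proves \eqref{eq:half} and \eqref{eq:chain}.

Finally, $h(\cH)$ is stable under a contracting action of $K^\times$. So it has dimension zero only if it is $\{0\}$. \qed

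\subsection{Proof of Theorem \ref{th:D}}

Write $\chi^\flat=\chi_{\bd^\flat}$ and $\md(\be)=\md(\GL_{|\be|},\Fl_\be)$. We first describe the condition on families in \eqref{eq:dec}. It concerns only the factors with zero middle part. If $V'\ne0$, it can be met in each factor by applying a reflection of $V'$.

Suppose that $V'=0$, and put $U=\bigoplus U_i$ and $\be=\sum\be_i$. Let $\nu_j$ be the sum of the first half of the $j$th composition of $\be$. This is the dimension of the intersection of $U$ with the maximal isotropic member of the $j$th flag. So the condition prescribes the parity of $\nu_j$. For a very even factor, the composition $\ba_j^\flat$ has $\nu_j=n/2$. Call that factor \emph{wrong} if $n/2$ does not have the prescribed parity. The number of wrong factors is $k_+$ or $k_-$, according to the family of $U$.
\\[.5em]
{\bf Lower bound.}
Lower a largest part in each composition of $\bd^\flat$ by one, obtaining $\be_1$, and put $\be_2=\bd^\flat-\be_1$. Reversing individual compositions of $\be_2$ corrects the parities. By \eqref{eq:sum} and Theorem~\ref{th:AB}, the modality is at least $\md(\be_1)=\sum_{s<n}\chi^\flat(s)^+$.

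Suppose next that $\chi^\flat(n)>\epsilon$. Choose $U$ with $\epsilon$ wrong factors, and modify $\bd^\flat$ to a tuple $\be$ with correct parities as follows. In a factor that is not very even, exchange two opposite parts with odd sum if necessary; this preserves the list. In a wrong factor, replace a pair of opposite parts $c,c$ by $c+1,c-1$; this lowers the dimension by one. If $\epsilon=0$, then $\md(\be)=m_2$. If $\epsilon>0$, then $\chi^\flat(n)\ge2$, so $\bd^\flat$ is not Euclidean. Lemma~\ref{lem:signs} then gives $m_2=\rho(\bd^\flat)-\epsilon=\rho(\be)$. Thus the modality is always at least $m_2$.

For $m_1$, let $s'$ be the largest odd number with $\chi_\bd(s')>0$; if there is none, then $m_1<0$. If $\chi_\bd(s)\ge0$ for all odd $s$ with $3\le s<s'$, a greedy summand $\bd'$ of total $s'+1$ has $\delta(\bd')=m_1$. Otherwise $\bd$ is Euclidean. Each $u_j$ divides the odd number $s'$, so the type is $(3,3,3)$ and $\epsilon=0$. By \eqref{eq:euclid}, $m_1=(s'/3-1)/2$, and the three parts of each non-trivial composition of $\bd^\flat$ are at least $m_1$. Hence $m_2\ge m_1$.
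\\[.5em]
{\bf Upper bound.}
By \eqref{eq:chain}, it suffices to bound $\Delta=\delta(\bd')+\sum\rho(\be_i)$ for the decompositions \eqref{eq:dec} that occur in $X$. Here $\delta(0)=0$.
\\[.3em]
{\bf Case 1.} $\delta(\bd')\ge1$. On tuples of real vectors with a common sum, consider the form of \cite{mwz1},
$$(x,y)=\sum_jx_j\cdot y_j-(k-2)|x||y|=x^0\cdot y^0-\kappa|x||y| .$$
Here $x^0$ is obtained by subtracting from each $x_j$ its mean, and $\kappa$ is a constant. Let $\alpha$ have $1$ in each middle position and $0$ elsewhere, so that $(\alpha,\alpha)=2$. Put $x=\bd'-\alpha/2$. The dimension formulas read
$$\rho(\be)=1-\tfrac12(\be,\be),\qquad\delta(\bd')=\tfrac18-\tfrac14(x,x).$$
Suppose that $\rho(\be)\ge1$. Then $(\be,\be)\le0$, while $(x,x)<0$ and $|x|>0$. The Cauchy--Schwarz inequality gives $(x,\be)<0$ and $(\be,\be^\op)\le0$. Hence the integer
$$\delta(\bd'+\be+\be^\op)-\delta(\bd')-\rho(\be)=-(x,\be)-\tfrac12(\be,\be^\op)-1$$
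is non-negative. We may thus absorb into $\bd'$, one at a time, all the $\be_i$ with $\rho(\be_i)\ge1$. We obtain a summand $\bd''$ with $\Delta\le\delta(\bd'')$. By Lemma~\ref{lem:greedy}, and since $\chi_\bd(1)=-1$, we have $\delta(\bd'')\le m_1$.
\\[.3em]
{\bf Case 2.} $\delta(\bd')\le0$. Put $\be=\sum\be_i$. Then $\Delta\le\md(\be)=\sum_s\chi_\be(s)^+$. For $x+y\le a$ and any $v\geq 1$ we have
$$\min(x,v)+\min(y,v)\le\min(\lceil a/2\rceil,v)+\min(\lfloor a/2\rfloor,v).$$
Therefore $\chi_\be(s)\le\chi^\flat(s)$ for $s\le|\be|$. This gives $\Delta\le m_2$, unless $|\be|=n$, $\chi_\be(n)>0$ and $\epsilon\ge1$. Assume these three conditions.

In each wrong factor the composition of $\be$ differs from $\ba_j^\flat$, and so has a smaller flag variety. Hence $\rho(\be)\le\rho(\bd^\flat)-\epsilon\le m_2$. If $\chi_\be(s)\ge0$ for all $s\ge2$, then $\md(\be)=\rho(\be)$ and we are done.

Otherwise Lemma~\ref{lem:signs} and \eqref{eq:euclid} apply to $\be$. So $\chi_\be(n)=1$, and the $j$th composition of $\be$ has $u_j$ non-zero parts, all equal to $n/u_j$. Also $n\ge3$, and $n\ge6$ if some $u_j=3$. It suffices to find $s<n$ with $\chi^\flat(s)^+>\chi_\be(s)^+$.

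In a very even factor, consider the pairs of opposite parts of $\be$ of which exactly one is non-zero. Their number has the parity of $u_j$, and each contributes $\pm n/(2u_j)$ to $\nu_j-n/2$. So $u_j$ is odd in every wrong factor. Moreover, in any very even factor with $u_j$ odd, $\ba_j^\flat$ has more than $u_j$ non-zero parts.

If some very even factor has $u_j=1$, then $\chi^\flat(2)>\chi_\be(2)\ge0$. If not, a wrong factor has $u_j=3$. For type $(2,3,6)$ we get $\chi_\be(4)=0$ and $\chi^\flat(4)\ge1$. For type $(3,3,3)$ we have $\chi_\be(4)=-1$. But there are at least two very even factors, because $\epsilon\ge1$, so again $\chi^\flat(4)\ge1$. \qed

\end{document}
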